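# Quaternionic Cartan chains: local rigidity and the optimal counting exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parkkonen and Paulin proved that chain-preserving bijections of the boundary of quaternionic hyperbolic space are projective. They also counted arithmetic chains of diameter at least $\epsilon$, with relative error $O(\epsilon^\kappa)$ for an unspecified $\kappa>0$. We show that their estimate holds for every $\kappa<2$ and fails for $\kappa=2$, and that the centres of the chains of a *single* small diameter already equidistribute. These results hold for hyperchains in every dimension. We also prove that the rigidity is local, needs neither continuity nor surjectivity, holds for targets of any dimension over any skew field, and has an almost-everywhere version.

## 1. Introduction

### 1.1. Notation

Fix $n\ge2$. On the right vector space $\mathbb H\times\mathbb H^{n-1}\times\mathbb H$, put
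$$q(a,z,c)=-\operatorname{tr}(\bar ac)+|z|^2,\qquad \operatorname{tr}x=x+\bar x.$$
Let $G\cong \mathrm{Sp}(n,1)$ be its unitary group. The set $S_n\subset\mathbb P^n(\mathbb H)$ of isotropic points is the boundary of quaternionic hyperbolic $n$-space. A *chain* (resp. *hyperchain*) is the intersection of $S_n$ with a projective line (resp. hyperplane) meeting $\{q<0\}$. The two notions coincide when $n=2$.

Put $\infty=[1:0:0]$. We identify $S_n\setminus\{\infty\}$ with the Heisenberg group $\mathcal N=\mathbb H^{n-1}\times\operatorname{Im}\mathbb H$ by
$$(w,u)\mapsto[w_0:w:1],\qquad w_0=\tfrac12|w|^2+u.$$
This group has Haar measure $dw\,du$, and it embeds in $G$ through
$$(a,z,c)\mapsto(a+\bar w\cdot z+w_0c,\ z+wc,\ c).$$

Every hyperchain is $C_v=S_n\cap v^\perp$ for some $v=(a,z,c)$ with $q(v)>0$. It is *finite*, meaning that it avoids $\infty$, exactly when $c\ne0$. Its centre and Cygan diameter are then
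$$\operatorname{cen}C_v=\big(zc^{-1},\operatorname{Im}(ac^{-1})\big),\qquad \operatorname{diam}C_v=2\sqrt{q(v)}/|c|. \tag{1}$$
See [PP, §3]; the diameter is twice the radius defined there, and our coordinate $u$ is half of theirs.

Let $\mathcal O$ be a maximal order in a definite quaternion algebra $A\subset\mathbb H$ over $\mathbb Q$, of reduced discriminant $D$. Put $G(\mathbb Z)=G\cap \mathrm{GL}_{n+1}(\mathcal O)$. As in [PP, §4], a hyperchain is *arithmetic* if its stabiliser in $G(\mathbb Z)$ has finite covolume on the hyperbolic subspace that it bounds.

### 1.2. Previous results

**Rigidity.** Cartan [C] proved that chain-preserving transformations are projective in the complex case. For bijections of $S_n$ this is [PP, Theorem 1.1 and §3.5]. Earlier, Stroppel [St] had determined the automorphism groups of Hermitian unitals over quaternion fields. Embeddings of whole Hermitian unitals over commutative fields are treated in [GSV]. Measurable Cartan theorems for complex chains are due to Burger and Iozzi [BI] and to Pozzetti [Po]. I know of no local or measurable quaternionic version.

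**Counting.** For $n=2$, [PP, Theorem 1.2] counts the chains of diameter at least $\epsilon$ in the $G(\mathbb Z)$-orbit of an arithmetic chain, modulo the stabiliser of $\infty$. Their number is
$$\mathfrak c\,\epsilon^{-10}(1+O(\epsilon^\kappa))\quad\text{for some unspecified }\kappa>0.$$
By [PP, Theorem 1.3], the centres of all the chains of diameter at least $\epsilon$ equidistribute. The proofs use the counting of common perpendiculars [PP2], which rests on exponential mixing. To my knowledge these are the best previous results.

### 1.3. New results

**Theorem A (local rigidity).** *Let $U\subset S_n$ be nonempty and open, and let $W$ be a right vector space over a skew field $\mathbb D$. Let $f:U\to\mathbb P(W)$ be an injective map sending any three points on a chain to collinear points. Suppose that $f(U)$ is not contained in a line. Then there are a ring embedding $\sigma:\mathbb H\to\mathbb D$ and an injective $\sigma$-semilinear map $T:\mathbb H^{n+1}\to W$ such that $f([v])=[Tv]$ on $U$.*

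*If $\mathbb D=\mathbb H$, then $T$ can be taken linear. If moreover $f(U)\subset S_N$ for some $N$, then $f$ is induced by an isometric embedding of quaternionic hyperbolic spaces.*

No regularity of $f$ is assumed. Neither nondegeneracy hypothesis can be dropped. Any map into a line preserves collinearity. So does a map that sends $(w,u)$ into a fixed line by an arbitrary function of $w$, and sends $\infty$ off that line.

**Theorem B (measurable rigidity).** *Let $U\subset S_n$ be nonempty and open, and let $f:U\to\mathbb P^N(\mathbb H)$ be measurable. Assume, for the Lebesgue measure classes, that:*

1. *almost every triple of points of $U$ on a common chain has collinear images;*
2. *almost every pair of points of $U$ has distinct images;*
3. *no line contains $f(x)$ for almost all $x$.*

*Then $f$ agrees almost everywhere with the map induced by an $\mathbb H$-linear map of rank at least $3$. If $f$ takes values in $S_N$, it agrees almost everywhere with the boundary map of an isometric embedding.*

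Now let $\Gamma\subset G(\mathbb Z)$ be a congruence subgroup, for example $G(\mathbb Z)$ itself. We may assume $-1\in\Gamma$. Let $\Gamma_\infty$ be the stabiliser of $\infty$, and put
$$\Gamma_{\mathcal N}=\Gamma\cap\mathcal N,\qquad \mathfrak v=\operatorname{vol}(\Gamma_{\mathcal N}\backslash\mathcal N),\qquad \iota=[\Gamma_\infty:\pm\Gamma_{\mathcal N}].$$
Let $\mathcal C$ be the set of finite hyperchains in the $\Gamma$-orbit of an arithmetic hyperchain $C_0$. Define
$$\psi(\epsilon)=\#\,\Gamma_\infty\backslash\{C\in\mathcal C:\operatorname{diam}C\ge\epsilon\},\qquad
\nu(\delta)=\#\,\Gamma_{\mathcal N}\backslash\{C\in\mathcal C:\operatorname{diam}C=\delta\}.$$

**Theorem C (optimal exponent).** *With the constant $\mathfrak c>0$ given in (13), write $\psi(\epsilon)=\mathfrak c\,\epsilon^{-4n-2}+E(\epsilon)$. As $\epsilon\to0$,*
$$E(\epsilon)=O\big(\epsilon^{-4n}\log(1/\epsilon)\big),\qquad
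\limsup_{\epsilon\to0}\frac{|E(\epsilon)|}{\epsilon^{-4n}\log\log(1/\epsilon)}>0.$$
*In particular, for every arithmetic chain, the estimate of [PP, Theorem 1.2] holds with exponent $\kappa$ if and only if $\kappa<2$.*

**Theorem D (equidistribution).** *Let $\varphi$ be a $C^{4n-2}$ function supported in a fixed compact subset of $\mathcal N$, and let $\|\varphi\|$ be its $C^{4n-2}$ norm.*

*(a) For every $\delta$ that occurs as a diameter in $\mathcal C$,*
$$\frac{\mathfrak v}{\nu(\delta)}\sum_{C\in\mathcal C,\ \operatorname{diam}C=\delta}\varphi(\operatorname{cen}C)=\int_{\mathcal N}\varphi+O(\delta\|\varphi\|).$$

*(b) As $\epsilon\to0$,*
$$\frac{\mathfrak v\,\epsilon^{4n+2}}{\iota\,\mathfrak c}\sum_{C\in\mathcal C,\ \operatorname{diam}C\ge\epsilon}\varphi(\operatorname{cen}C)=\int_{\mathcal N}\varphi+O\big(\epsilon^2\log(1/\epsilon)\|\varphi\|\big).$$
*If $\int\varphi\neq0$, the error in (b) is not $o(\epsilon^2\log\log(1/\epsilon))$.*

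The gap between $\log$ and $\log\log$ is not closed here. Theorems C and D also do not cover possible noncongruence subgroups, for which [PP, §4] gives an unspecified exponent.

The proof of Theorem A starts, as Cartan's does, from the chains through one point. Additivity along these chains also plays a role in [Po]. For Theorems C and D we describe the orbit by congruences, using the classical strong approximation method of Eichler and Kneser. We then count one denominator at a time, in the spirit of the work of Elstrodt, Grunewald and Mennicke on binary Hermitian forms [EGM].

## 2. Proof of Theorem A

Since $G$ is transitive on $S_n$, we may assume $\infty\in U$. Choose $R$ such that $(w,u)\in U$ whenever $|w|>R$ or $|u|>R$. Lines and planes in $\mathbb H^{n-1}$ will mean right quaternionic affine subspaces.

For $x\in\mathbb H$ put
$$P_x=\{h\in\operatorname{Im}\mathbb H:\operatorname{Re}(hx)=0\}=\{h\in\operatorname{Im}\mathbb H:xh\in\operatorname{Im}\mathbb H\}.$$
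This space has real dimension at least $2$. For $t\notin\mathbb R$, it is the orthogonal complement of $\operatorname{Im}t$, and both $h\mapsto ht$ and $h\mapsto h(1-t)$ are bijections of $P_t$.

A *configuration* is a tuple $(w_1,w_2,w_3;t)$ with $w_1\ne w_2$, $t\notin\mathbb R$ and $w_3=w(t):=w_1(1-t)+w_2t$. Real parameters are reached in a second step:

$(*)$ For $t\in\mathbb R$, the point $w(t)$ is the third point of a configuration whose first two points are $w(t+\mathbf i)$ and $w(t+\mathbf j)$.

Given a configuration, put $x_r=(\frac12|w_r|^2+u_r,w_r,1)$ for $r=1,2$. The vector $x_1(1-t)+x_2t$ is isotropic exactly when $\operatorname{Re}((u_2-u_1)t)$ equals a constant depending on the configuration. This equation has a solution because $t\notin\mathbb R$. Fix one, and let $(w_3,u_3)$ be the resulting point. For all $y\in\operatorname{Im}\mathbb H$ and $h,k\in P_t$, the three points
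$$(w_1,u_1+y+h),\quad (w_2,u_2+y+k),\quad (w_3,u_3+y+h(1-t)+kt) \tag{2}$$
lie on a chain. For fixed $h,k$, they lie in $U$ when $|y|$ is large.

**Step 1: vertical chains.** The points $(w,u)$ with fixed $w$, together with $\infty$, form a chain. The image of its part in $U$ spans a line $\ell(w)$ through $f(\infty)$. By hypothesis, $\ell$ is not constant.

If $\ell(w_1)=\ell(w_2)$ in a configuration, then (2) and injectivity give $\ell(w_3)=\ell(w_1)$. By $(*)$, the fibres of $\ell$ are therefore affine subspaces. Thus on each line of $\mathbb H^{n-1}$, the map $\ell$ is constant or injective. In the second case we call the line, and the configurations on it, *good*. Every point lies on a good line. Any two points are joined by a path of at most two good lines, since $\ell$ is not constant.

Write $f(\infty)=[e]$ and $W=e\mathbb D\oplus W'$. Choose $s(w)\in W'$ such that $e$ and $s(w)$ span $\ell(w)$. Then
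$$f(w,u)=[e\,\phi_w(u)+s(w)],$$
where $\phi_w$ is an injective $\mathbb D$-valued function on $\{u:(w,u)\in U\}$.

For a good configuration, collinearity gives $s(w_3)=s(w_1)\alpha+s(w_2)\beta$ with unique $\alpha,\beta\in\mathbb D^\times$. Whenever the points (2) lie in $U$, it also gives
$$\phi_{w_3}(u_3+y+h(1-t)+kt)=\phi_{w_1}(u_1+y+h)\alpha+\phi_{w_2}(u_2+y+k)\beta. \tag{3}$$

**Step 2: additivity.** Suppose first that $|w_3|>R$. For any $t\notin\mathbb R$, choose a good configuration with $w_1,w_2$ so close to $w_3$ that $|w_1|,|w_2|>R$. Then (3) holds for all $y,h,k$, and its right side is a function of $h$ plus a function of $k$. Hence
$$\phi_{w_3}(h+k)-\phi_{w_3}(h)-\phi_{w_3}(k)+\phi_{w_3}(0)=0\qquad(h,k\in P_t).$$
Any two imaginary quaternions lie in some $P_t$ with $t\notin\mathbb R$. So $\phi_{w_3}$ is a constant plus an additive map.

For arbitrary $w_3$, choose a good configuration with $|w_1|,|w_2|>R$, and use (3) with $h=k=0$. It follows that every $\phi_w$ is, on its whole domain, a constant plus an additive map $L_w:\operatorname{Im}\mathbb H\to\mathbb D$. Since $L_w(h)=\phi_w(u+h)-\phi_w(u)$ for large $|u|$, the map $L_w$ is injective.

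Taking $|y|$ large in (3), we obtain for every good configuration
$$L_{w_3}(h(1-t))=L_{w_1}(h)\alpha,\qquad L_{w_3}(ht)=L_{w_2}(h)\beta\qquad(h\in P_t). \tag{4}$$

**Step 3: the ring embedding.** Fix distinct points $w_2,w_3$ on a good line, and write $L=L_{w_2}$ and $L'=L_{w_3}$. Every $t\notin\mathbb R$ completes them to a good configuration, with $w_1=(w_3-w_2t)(1-t)^{-1}$.

If $h,k\in\operatorname{Im}\mathbb H$ are $\mathbb R$-independent, then $t=h^{-1}k$ is nonreal and $h\in P_t$. By (4), the element $L(h)^{-1}L'(k)$ depends only on $h^{-1}k$.

For $x\ne0$ and independent $h,k\in P_x$, we have $(xh)^{-1}(xk)=h^{-1}k$. Hence
$$L(xh)L(h)^{-1}=L'(xk)L'(k)^{-1}.$$
As $\dim P_x\ge2$, this value is independent of $h$ and $k$. Call it $\sigma(x)$, and put $\sigma(0)=0$. Thus
$$L(xh)=\sigma(x)L(h),\qquad L'(xh)=\sigma(x)L'(h)\qquad(h\in P_x). \tag{5}$$

Any two of the spaces $P_x$ meet nontrivially. A nonzero $h\in P_x\cap P_{x'}$ gives $\sigma(x+x')=\sigma(x)+\sigma(x')$. For a nonzero $h\in P_{x'}\cap P_{xx'}$, we have $x'h\in P_x$, so
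$$\sigma(xx')L(h)=L(xx'h)=\sigma(x)\sigma(x')L(h).$$
Also $\sigma(1)=1$. So $\sigma$ is a ring embedding.

By (5), either one of $L,L'$ determines $\sigma$. By Step 1, the same $\sigma$ therefore works for every $w$. Moreover,
$$L_w(h)=\sigma(h\mathbf i^{-1})L_w(\mathbf i)=\sigma(h)\mu_w$$
for some $\mu_w\in\mathbb D^\times$. Replace $s(w)$ by $s(w)\mu_w^{-1}$. Then $L_w=\sigma$ on $\operatorname{Im}\mathbb H$, and (4) gives $\alpha=\sigma(1-t)$ and $\beta=\sigma(t)$.

**Step 4: the semilinear map.** We can now write
$$e\phi_w(u)+s(w)=e\sigma(w_0)+\Theta(w)$$
for a map $\Theta:\mathbb H^{n-1}\to W$. Equation (3) and the relation among the $s(w_r)$ give
$$\Theta(w_1(1-t)+w_2t)=\Theta(w_1)\sigma(1-t)+\Theta(w_2)\sigma(t) \tag{6}$$
for good configurations. By $(*)$, equation (6) holds on good lines for real $t$ as well.

Consider a line on which $\ell$ is constant. Together with a point where $\ell$ has another value, it spans a plane. The fibres of $\ell$ in this plane are disjoint proper affine subspaces. Hence all lines of the plane not parallel to the given one are good.

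Take affine coordinates $(x,x')\in\mathbb H^2$ on the plane along two such directions. Applying (6) in each variable gives
$$\Theta=B_0+B_1\sigma(x)+B_2\sigma(x')+B_3\sigma(x)\sigma(x')$$
with $B_r\in W$. Applying it in the other order gives the same formula with last term $B_3\sigma(x')\sigma(x)$. Taking $x=\mathbf i$ and $x'=\mathbf j$ forces $B_3=0$.

So (6) holds on every line, and $\Theta-\Theta(0)$ is $\sigma$-semilinear. The semilinear map
$$T(a,z,c)=e\sigma(a)+\Theta(z)-\Theta(0)+\Theta(0)\sigma(c)$$
induces $f$ on $U$.

Suppose $Tv=0$ with $v\ne0$. Choose a point of $U$ not orthogonal to $v$. The line joining it to $[v]$ meets $U$ in a nonempty open part of a chain, on which $f$ is constant. This contradicts injectivity. So $T$ is injective.

**Step 5: quaternionic targets.** Let $\mathbb D=\mathbb H$. The elements $\sigma(\mathbf i),\sigma(\mathbf j)$ generate $\mathbb H$ over $\mathbb R$ and commute with $\sigma(\mathbb R)$. So $\sigma(\mathbb R)\subset\mathbb R$, and hence $\sigma$ is the identity on $\mathbb R$. By the Skolem–Noether theorem, $\sigma(x)=\lambda x\lambda^{-1}$ for some $\lambda$. Then $v\mapsto T(v)\lambda$ is linear.

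Finally, let $T$ be any linear map of rank at least $3$ that sends a positive-measure subset of $S_n$ into $S_N$. Let $q'$ be the form defining $S_N$. By analyticity, $q'\circ T$ vanishes on the null cone of $q$. Hence $q'\circ T=\rho q$ for some real $\rho$. The image of $T$ contains a positive definite subspace of quaternionic dimension $2$, which forces $\rho>0$. So $\rho^{-1/2}T$ preserves the forms and induces an isometric embedding. ∎

## 3. Proof of Theorem B

We apply Theorem A over an ultrapower of $\mathbb H$. We may assume that $f$ is Borel.

By hypotheses 2 and 3, hypothesis 3 holds on every sufficiently large relatively compact open set $V_0\subset U$. Fix such a set. Choose an open set $V$ and a relatively compact open neighbourhood $\Omega$ of $1\in G$ such that $V_0\subset gV\subset U$ for all $g\in\Omega$.

A positive-measure set of triples in $V_0$ has noncollinear images. By Fubini's theorem, there are $y_1,y_2,y_3\in V$ and a positive-measure Borel set $\Omega'\subset\Omega$ such that the points $f(gy_r)$ are noncollinear for all $g\in\Omega'$.

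Let $\mathcal U$ be any ultrafilter on $\Omega'$ containing the conull sets. The ultrapower $\mathbb D=\mathbb H^{\Omega'}/\mathcal U$ is a skew field. Define
$$\tilde f:V\to\mathbb P^N(\mathbb D),\qquad \tilde f(x)=(f(gx))_g\bmod\mathcal U.$$
Equality and collinearity in $\mathbb P^N(\mathbb D)$ hold exactly when they hold for $\mathcal U$-almost all $g$.

The group $G$ is transitive on pairs of distinct points of $S_n$, and on triples of distinct points on a chain. Its orbit maps are submersions, so they pull null sets back to null sets. Consequently $\tilde f$ is injective and sends *every* triple on a chain to a collinear triple. The points $\tilde f(y_r)$ are noncollinear. By Theorem A, $\tilde f$ is induced by a $\sigma$-semilinear map.

For $\mathcal U$-almost all $g$, the components of $\sigma(\mathbf i)$ and $\sigma(\mathbf j)$ are anticommuting square roots of $-1$. They are therefore simultaneously conjugate to $\mathbf i$ and $\mathbf j$. After multiplying the semilinear map on the right by a scalar, we may assume that $\sigma$ is the diagonal embedding on the rational Hamilton quaternions $\mathbb H_{\mathbb Q}$. On $\mathbb H_{\mathbb Q}^{n+1}$, the map is then given by a matrix over $\mathbb D$.

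Put $V_{\mathbb Q}=V\cap\mathbb P^n(\mathbb H_{\mathbb Q})$, a countable dense subset of $V$. For finite $X\subset V_{\mathbb Q}$, we have shown that the set
$$\{g\in\Omega':\ x\mapsto f(gx)\text{ is induced on }X\text{ by an }\mathbb H\text{-linear map}\}$$
belongs to $\mathcal U$. This holds for every choice of $\mathcal U$, so the set is conull in $\Omega'$.

Regard projective points as one-dimensional subspaces, and put
$$\mathcal E_X(g)=\{T\in\operatorname{Hom}_{\mathbb H}(\mathbb H^{n+1},\mathbb H^{N+1}):Tx\subset f(gx)\text{ for all }x\in X\}.$$
For almost every $g\in\Omega'$, these finite-dimensional real vector spaces are nonzero for all finite $X\subset V_{\mathbb Q}$. They decrease as $X$ grows, so their intersection is nonzero. The orthogonal projection onto the intersection is a Borel function of $g$. We can therefore choose a nonzero element $T_g$ of it measurably.

Fix $x\in V$, and choose $k_j\to1$ in $G$ with $k_jx\in V_{\mathbb Q}$. By continuity of translation in $L^1_{\rm loc}(G)$, we have $f(gk_jx)\to f(gx)$ in measure on $\Omega$, hence almost everywhere along a subsequence. Thus $T_gx\subset f(gx)$ for almost every $g\in\Omega'$.

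By Fubini's theorem, some $g$ satisfies this inclusion for almost every $x\in V$. The kernel of $T_g$ meets $S_n$ in a null set. So $T_gg^{-1}$ induces $f$ almost everywhere on $V_0$, and its rank is at least $3$ by hypothesis 3.

By analyticity, the projective maps obtained for different $V_0$ agree almost everywhere. Exhausting $U$ proves the first assertion. Step 5 of Section 2 proves the second. ∎

## 4. The orbit is defined by congruences

From now on, implied constants may depend on $n,\mathcal O,\Gamma,C_0$ and the compact set in Theorem D.

**Lemma 1.** *We have $C_0=C_{v_0}$ for some $v_0\in\mathcal O^{n+1}$.*

*Proof.* Write $C_0=C_v$. Its stabiliser in $G(\mathbb Z)$ preserves $v^\perp\oplus v\mathbb H$, and its image in $\mathrm U(v^\perp)\cong\mathrm{Sp}(n-1,1)$ is a lattice. By Borel density, it acts irreducibly on $v^\perp$, with commutant $\mathbb R$ in $\operatorname{End}_{\mathbb H}(v^\perp)$.

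Let $Z$ be the centre of its commutant in $M_{n+1}(A)$. Then $Z\otimes\mathbb R$ is $\mathbb R\times\mathbb R$ or $\mathbb R\times\mathbb C$, with the factors acting on $v^\perp$ and $v\mathbb H$ respectively. If $Z$ were a field, $\mathbb H^{n+1}$ would be free over $Z\otimes\mathbb R$. This is impossible, since $\dim v^\perp>\dim v\mathbb H$. So $Z$ is a product of two fields, and the projection onto $v\mathbb H$ is rational. ∎

Put $\Delta=q(v_0)>0$, and let $X$ be the affine quadric $q=\Delta$. Thus $X(\mathbb Z)\subset\mathcal O^{n+1}$.

**Lemma 2.** *There are an integer $M$ divisible by $2D\Delta$ and a set $B$ of residue classes modulo $M\mathcal O^{n+1}$ such that*
$$\Gamma v_0=\{v\in X(\mathbb Z):v\bmod M\in B\}.$$

*Proof.* Choose a principal congruence subgroup $K=\prod K_p$ of $G(\widehat{\mathbb Z})$ with $G(\mathbb Q)\cap K\subset\Gamma$.

For $p\nmid D$, we have $\mathcal O_p\cong M_2(\mathbb Z_p)$. A vector $v$ is then a pair of columns in $\mathbb Z_p^{2n+2}$, and $q(v)$ is their product under a unimodular alternating form. This identifies $G(\mathbb Z_p)$ with $\mathrm{Sp}_{2n+2}(\mathbb Z_p)$. A pair with product $1$ extends to a symplectic basis, so this group is transitive on $X(\mathbb Z_p)$ if also $p\nmid\Delta$. Hence $K_p$ is transitive for all but finitely many $p$.

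At each remaining prime, the orbit maps are submersions. The $K_p$-orbits in the compact set $X(\mathbb Z_p)$ are therefore open, and are defined by congruences modulo a fixed power of $p$.

We can thus choose $M$ such that any $v,v'\in X(\mathbb Z)$ that are congruent modulo $M$ satisfy $v'=kv$ for some $k\in K$. By Witt's theorem, also $v'=\gamma v$ for some $\gamma\in G(\mathbb Q)$.

The stabiliser $H$ of $v$ is simply connected and absolutely almost simple, and $H(\mathbb R)\cong\mathrm{Sp}(n-1,1)$ is noncompact. By strong approximation [PR, Theorem 7.12], $H(\mathbb Q)$ is dense in $H(\mathbb A_f)$. Write $\gamma^{-1}k=hk'$ with $h\in H(\mathbb Q)$ and $k'\in K$. Then $\gamma h\in G(\mathbb Q)\cap K\subset\Gamma$, and $\gamma hv=v'$. ∎

The set $\Lambda=\{\lambda\in\mathbb H:v_0\lambda\in\Gamma v_0\}$ is finite, since it is discrete and its elements have norm $1$. The map $v\mapsto C_v$ is $|\Lambda|$-to-one on $\Gamma v_0$.

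## 5. One denominator at a time

Let $\mathcal O^\#$ be the dual of $\mathcal O$ for the pairing $\operatorname{tr}(\bar xy)$. It is a two-sided $\mathcal O$-module, and $\operatorname{Im}\mathcal O^\#$ is a lattice in $\operatorname{Im}\mathbb H$. The Euclidean covolume of $\mathcal O$ is $D/4$.

For $0\ne c\in\mathcal O$, let $g=g(c)$ be the positive generator of $\{\operatorname{tr}(\bar xc):x\in\mathcal O\}$. Then $c/g\in\mathcal O^\#$, so $g\ll|c|$. For $p\nmid D$, we have $p\mid g$ if and only if $c\in p\mathcal O$.

Fix a representative $b=(b_0,b',b_n)$ of each class in $B$. Suppose $c\equiv b_n\pmod M$. A vector $z$ can be completed to $(a,z,c)\in X(\mathbb Z)$ in the class of $b$ exactly when
$$z\equiv b'\pmod M,\qquad |z|^2\equiv\Delta+\operatorname{tr}(\bar b_0c)\pmod{Mg}. \tag{7}$$
Let $\theta_b(c)$ be the proportion of the $z\in(\mathcal O/Mg\mathcal O)^{n-1}$ satisfying (7). Put
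$$\omega(c)=\sum_{b\in B,\ b_n\equiv c\ (M)}g(c)\,\theta_b(c).$$

**Lemma 3.** *There is a nonzero function $F\ge0$ on $\mathcal O$, periodic modulo a power $L$ of $M$, such that*
$$\omega(c)=F(c)\prod_{p\nmid M,\ c\in p\mathcal O}(1-p^{2-2n}).$$
*In particular, $\omega(c)\asymp1$ whenever $F(c)\ne0$.*

*Proof.* Factor $g\theta_b(c)$ by the Chinese remainder theorem. Write $p^k\,\|\,g$.

Let $p\nmid M$. If $k=0$, the factor is $1$. If $k\ge1$, the condition is $|z|^2\equiv\Delta\pmod{p^k}$, where $\Delta$ is a unit and the form is a sum of $2n-2$ hyperbolic planes. There are $p^{4n-5}-p^{2n-3}$ solutions modulo $p$, all nonsingular. By Hensel's lemma, the factor is $1-p^{2-2n}$.

For $p\mid M$, normalise $\operatorname{vol}\mathcal O_p=1$. The factor is
$$p^k\operatorname{vol}\{z\in b'+M\mathcal O_p^{n-1}:\ |z|^2\in\Delta+\operatorname{tr}(\bar b_0c)+Mp^k\mathbb Z_p\}.$$
This defines a locally constant function of $c\in\mathcal O_p\setminus\{0\}$.

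The map $z\mapsto|z|^2$ is a submersion away from $0$, and $\Delta\ne0$. So the image of Haar measure on $b'+M\mathcal O_p^{n-1}$ has constant density near $\Delta$. The displayed ball of values lies in $\Delta+p^k\mathbb Z_p$ and has measure $|M|_p\,p^{-k}$. The factor is therefore constant for large $k$, that is, for $c$ near $0$. It extends to a locally constant function on the compact group $\mathcal O_p$, so it is periodic.

Summing over $b$ gives $F$. By Borel density, $\Gamma v_0$ contains a vector with $c\ne0$, and $F(c)>0$ for this $c$. ∎

Define
$$\kappa_0=\frac{2(4/D)^{n-1}}{DM^3},\qquad
\eta(c)=\sum_{0\ne\xi\in\operatorname{Im}(\mathcal O^\#\bar c)}|\xi|^{-6}.$$

**Proposition 4.** *The vectors in $\Gamma v_0$ with last coordinate $c\ne0$ form exactly $\mathfrak v\kappa_0\,\omega(c)|c|^{4n-2}$ orbits under $\Gamma_{\mathcal N}$. Summing over all these vectors,*
$$\sum_v\varphi(\operatorname{cen}C_v)=\kappa_0\,\omega(c)|c|^{4n-2}\left(\int\varphi+O\Big(\Big(\frac{g(c)}{|c|^2}+\eta(c)\Big)\|\varphi\|\Big)\right). \tag{8}$$

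*Proof.* If $\omega(c)=0$, there are no such vectors. So assume $\omega(c)\asymp1$, and fix $b$ with $b_n\equiv c\pmod M$.

For $z$ satisfying (7), the possible $a$ form a coset of $M\{x\in\mathcal O:\operatorname{tr}(\bar xc)=0\}$. Consecutive hyperplanes $\operatorname{tr}(\bar xc)\in g\mathbb Z$ are at distance $g/(2|c|)$. So this lattice has covolume $M^3D|c|/(2g)$.

Hence $u=\operatorname{Im}(ac^{-1})$ ranges over a coset of $M(\mathcal Oc^{-1}\cap\operatorname{Im}\mathbb H)$, which has covolume $M^3D/(2g|c|^2)$. The dual of $\mathcal Oc^{-1}$ is $\mathcal O^\#\bar c$. By projection, the dual of the lattice of $u$'s is $M^{-1}\operatorname{Im}(\mathcal O^\#\bar c)$.

The points $w=zc^{-1}$ form a periodic set of density $\theta_b(c)(4/D)^{n-1}|c|^{4n-4}$. Summing over $b$, the centres have density $\kappa_0\omega(c)|c|^{4n-2}$ in the regions $\{|w|\le R,\ |u|\le R^2\}$ as $R\to\infty$. For fixed $c$, the centre map is injective and $\Gamma_{\mathcal N}$-equivariant. Each $\Gamma_{\mathcal N}$-orbit has density $1/\mathfrak v$. This proves the exact count.

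*The sum over $u$.* Put $\Phi(w)=\int\varphi(w,u)\,du$. Since $4n-2\ge6$, Poisson summation gives
$$\sum_u\varphi(w,u)=\frac{2g|c|^2}{DM^3}\big(\Phi(w)+O(\eta(c)\|\varphi\|)\big). \tag{9}$$
As $g\ll|c|$, only $O(\theta_b(c)|c|^{4n-4})$ values of $z$ contribute. The errors in (9) thus give the term $\eta(c)$ in (8).

*The sum over $z$.* Write $\mathrm e(x)=e^{2\pi ix}$, and let $r$ be the right side of the second congruence in (7). The indicator function of (7) is
$$\frac1{Mg}\sum_{d\mid Mg}\ \sum_{j\in(\mathbb Z/d)^\times}\mathrm e(-jr/d)\,\chi_{j,d}(z),\qquad
\chi_{j,d}(z)=\mathbf 1_{z\equiv b'\,(M)}\,\mathrm e(j|z|^2/d).$$

The function $\chi_{j,d}$ is periodic modulo $Md$, and its normalised Fourier coefficients are $O(d^{2-2n})$. To see this, substitute $z=b'+Mx$ to obtain a quadratic Gauss sum in $4n-4$ variables modulo $d$. Its squared modulus is at most $d^{4n-4}$ times the size of the kernel modulo $d$ of the pairing $M^2\operatorname{tr}(\bar x\cdot y)$. That size is bounded independently of $d$.

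Apply Poisson summation to $\sum_z\chi_{j,d}(z)\Phi(zc^{-1})$. The frequency $k\in(\mathcal O^\#)^{n-1}$ involves $\widehat\Phi$ at a point of norm $|k||c|/(Md)$. The sum $\sum_{k\ne0}|k|^{-(4n-2)}$ converges. So the nonzero frequencies contribute in total
$$\ll\frac{|c|^{4n-4}}g\sum_{d\mid Mg}d\cdot d^{-2}\Big(\frac d{|c|}\Big)^{4n-2}\|\varphi\|
\ll\frac{|c|^{4n-4}}{g^2}\Big(\frac g{|c|}\Big)^{4n-2}\|\varphi\|
\ll|c|^{4n-6}\|\varphi\|.$$
The zero frequencies contribute $\theta_b(c)(4/D)^{n-1}|c|^{4n-4}\int\varphi$. Multiplying by the factor in (9) and summing over $b$ proves (8). ∎

The quantity $\eta(c)$ is bounded, but it need not be small for large $c$. The next lemma shows that it is small on average. Let $\tau$ be the divisor function.

**Lemma 5.** *For $Y\ge1$ and integers $m\ge1$,*
$$\sum_{0<|c|^2\le Y}\Big(\frac{g(c)}{|c|^2}+\eta(c)\Big)\ll Y,\qquad \sum_{|c|^2=m}\eta(c)\ll\tau(m^2).$$

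*Proof.* Write $c=gc'$ with $c'\in\mathcal O^\#$. The terms $g/|c|^2$ sum to at most
$$\sum_{g\ge1}\frac1g\sum_{0<|c'|^2\le Y/g^2}|c'|^{-2}\ll Y.$$

Fix $0\ne\xi\in\operatorname{Im}\mathcal O^\#$. Suppose that $\xi=\operatorname{Im}(x\bar c)$ with $x\in\mathcal O^\#$. Then
$$\xi'=\operatorname{Im}(\bar cx)=\bar c\,\xi\,\bar c^{-1}$$
also lies in $\operatorname{Im}\mathcal O^\#$, and $|\xi'|=|\xi|$. There are $O(|\xi|^2)$ possibilities for $\xi'$. For each, the equation $\xi c=c\xi'$ confines $c$ to a real two-dimensional plane.

Points of $\mathcal O$ are at distance at least $1$ from each other. So this plane contains $O(Y)$ of them with $|c|^2\le Y$, uniformly in $\xi$ and $\xi'$.

If $c,c_1\in\mathcal O$ lie in the plane and $|c|^2=|c_1|^2=m$, then $c\bar c_1$ commutes with $\xi$. It is an algebraic integer of norm $m^2$ in the imaginary quadratic field $\mathbb Q(\xi)$. Hence the plane contains at most $6\tau(m^2)$ such $c$.

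Both estimates follow, because $\sum_{\xi\ne0}|\xi|^{2-6}$ converges over a lattice of rank $3$. ∎

## 6. Proofs of Theorems C and D

### 6.1. Two classical facts

For $c_0\in\mathcal O$, let $r(m)=\#\{c\in c_0+L\mathcal O:|c|^2=m\}$. These numbers are the coefficients of a theta series, which is a holomorphic modular form of weight $2$ for a congruence subgroup.

First, for $Y\ge1$,
$$\sum_{m\le Y}r(m)=\frac{2\pi^2}{DL^4}Y^2+O(Y\log2Y). \tag{10}$$
Indeed, the coefficients of a weight $2$ cusp form have partial sums $O(Y\log 2Y)$ [I, Chapter 5]. The Eisenstein coefficients are fixed linear combinations of sums $\sum_{de=m/t}\chi(e)\chi'(d)d$, with $\chi,\chi'$ Dirichlet characters [DS, §4.6]. Summing first over $d$ gives a multiple of $Y^2$ with error $O(\sum_{e\le Y}Y/e)$. The volume of the ball identifies the leading constant.

Second, Siegel's formula for lattice cosets [vdB, Sh] and the Ramanujan bound for weight $2$ cusp forms give
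$$r(m)=\frac{4\pi^2m}{D}\prod_p\rho_p(m)+O(m^{3/4}), \tag{11}$$
where
$$\rho_p(m)=\lim_{k\to\infty}p^k\operatorname{vol}\{c\in c_0+L\mathcal O_p:|c|^2\equiv m\ (p^k)\}.$$

### 6.2. The upper bound in Theorem C

By (1) and Proposition 4, the diameters have the form $\delta=2\sqrt{\Delta/m}$ with $m\ge1$ an integer, and
$$\nu(\delta)=\frac{\mathfrak v\kappa_0}{|\Lambda|}\,m^{2n-1}\sum_{|c|^2=m}\omega(c). \tag{12}$$

Put $Y=4\Delta/\epsilon^2$. By Lemma 3,
$$\sum_{0<|c|^2\le Y}\omega(c)=\sum_{\substack{d\le\sqrt Y\\(d,M)=1}}\frac{\mu(d)}{d^{2n-2}}\sum_{0<|c|^2\le Y/d^2}F(dc),$$
where $\mu$ is the Möbius function. There are only finitely many functions $c\mapsto F(dc)$ here, and all have the same mean $\overline F$. By (10), the sum equals $\alpha_0Y^2+O(Y\log 2Y)$, where
$$\alpha_0=\frac{2\pi^2}{D}\,\overline F\prod_{p\nmid M}(1-p^{-2n-2})>0.$$
Partial summation gives
$$\sum_{\delta\ge\epsilon}\nu(\delta)=\iota\,\mathfrak c\,\epsilon^{-4n-2}+O\big(\epsilon^{-4n}\log(1/\epsilon)\big),\qquad
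\mathfrak c=\frac{2\alpha_0\mathfrak v\kappa_0(4\Delta)^{2n+1}}{(2n+1)\,|\Lambda|\,\iota}. \tag{13}$$

It remains to prove that
$$\iota\,\psi(\epsilon)=\sum_{\delta\ge\epsilon}\nu(\delta)+O(Y^{2n}). \tag{14}$$
Elements of $\Gamma_\infty$ are block upper triangular, with diagonal blocks $(\zeta,Q,\zeta)$, where $\zeta\in\mathcal O^\times$ and $Q\in\mathrm{Sp}(n-1)\cap \mathrm{GL}_{n-1}(\mathcal O)$. So $\Gamma_\infty/{\pm\Gamma_{\mathcal N}}$ is finite. It acts freely on the $\Gamma_{\mathcal N}$-classes of hyperchains whose stabiliser in $\Gamma_\infty$ is $\{\pm1\}$. We show that there are $O(Y^{2n})$ other classes of diameter at least $\epsilon$.

Represent each class by a hyperchain $C_v$ with centre in a fixed compact set. Only finitely many $\gamma\in\Gamma_\infty$ fix a point of this set. If such a $\gamma\ne\pm1$ preserves $C_v$, then $\gamma v=v\lambda$ with $\lambda\in\Lambda$. In particular, $\zeta c=c\lambda$.

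- If $\zeta\ne\pm1$, then $c$ lies in one of finitely many real two-dimensional planes. This leaves $O(Y)$ values of $c$. By Proposition 4, each gives $O(Y^{2n-1})$ classes.
- If $\zeta=\pm1$, we may assume $\zeta=1$. Then $Q\ne I$, since a nontrivial translation fixes no centre. So $zc^{-1}$ lies in a fixed proper quaternionic affine subspace. For each $c$, we have $|z|,|a|\ll|c|$. There are $O(|c|^{4n-8})$ choices of $z$, and then $O(|c|^3)$ choices of $a$, which lies in a real hyperplane. The total is $O(Y^{2n-1/2})$.

This proves (14), and hence the upper bound for $E(\epsilon)$.

### 6.3. The lower bound in Theorem C

As for sums of four squares, the counting function has large jumps at integers with many small prime factors.

Fix a class $c_0$ modulo $L$ on which $F>0$. For large $y$, let $P$ be the product of the primes $p\le y$ not dividing $M$. There are $p^3+p^2-p$ singular matrices in $M_2(\mathbb F_p)$. So the conditions $c\equiv c_0\pmod L$ and $P\mid|c|^2$ define
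$$P^3\prod_{p\mid P}(1+p^{-1}-p^{-2})\gg P^3\log y$$
classes modulo $LP$, by Mertens' theorem.

Each class has a representative with $P\le|c|\ll P$. For these representatives, $|c|^2$ is a multiple of $P$, so it takes only $O(P)$ values. Some $m\asymp P^2$ therefore satisfies
$$\sum_{|c|^2=m}\omega(c)\gg P^2\log y\gg m\log\log m,$$
where we used $\log P\ll y$.

At $\delta=2\sqrt{\Delta/m}$, the function $\psi$ jumps by at least
$$\nu(\delta)/\iota\gg\delta^{-4n}\log\log(1/\delta),$$
by (12). The main term is continuous, so $|E|$ is at least half this jump in one of its two one-sided limits. Letting $y\to\infty$ completes the proof of Theorem C. ∎

### 6.4. Proof of Theorem D

**Part (b).** Sum (8) over $0<|c|^2\le Y$. Lemma 5 and (14) give
$$\sum_{C\in\mathcal C,\ \operatorname{diam}C\ge\epsilon}\varphi(\operatorname{cen}C)=\frac{\iota\,\psi(\epsilon)}{\mathfrak v}\int\varphi+O(\epsilon^{-4n}\|\varphi\|).$$
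Both assertions now follow from Theorem C.

**Part (a).** Let $\delta=2\sqrt{\Delta/m}$ occur as a diameter. If $|c|^2=m$, then $g(c)/|c|^2\ll m^{-1/2}$. By (8) and (12), it suffices to prove
$$\sum_{|c|^2=m}\omega(c)\eta(c)\ll m^{-1/2}\sum_{|c|^2=m}\omega(c). \tag{15}$$
Since $\eta$ is bounded, we may assume that $m$ is large. Let $m_D$ be the largest divisor of $m$ composed of primes dividing $D$.

*Case 1: $m_D\ge m^{1/6}$.* For $p\mid D$, the order $\mathcal O_p$ is the valuation ring of a division algebra. Hence $p^{2j}\mid|c|^2$ implies $c\in p^j\mathcal O_p$. Every $c$ with $|c|^2=m$ thus lies in $h\mathcal O$ for an integer $h\ge\sqrt{m_D/D}$. It follows that
$$\eta(c)\ll h^{-6}\ll m_D^{-3}\le m^{-1/2},$$
which gives (15).

*Case 2: $m_D<m^{1/6}$.* Choose $c_0$ with $|c_0|^2=m$ and $F(c_0)>0$. We apply (11) to its class modulo $L$. There are finitely many such classes, so all constants are uniform.

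For $p\nmid L$, the norm form is the determinant on $M_2(\mathbb Z_p)$, and
$$\rho_p(m)=(1-p^{-2})\sum_{j=0}^{v_p(m)}p^{-j}\ge1-p^{-2}.$$

For $p\mid L$, suppose that $c_0+L\mathcal O_p$ contains a solution $p^jc'$ of $|c|^2=m$, with $c'\in\mathcal O_p\setminus p\mathcal O_p$. The norm is a submersion on this compact set. By Hensel's lemma, the density of the value $|c'|^2$ on $c'+L\mathcal O_p$ is bounded below uniformly in $c'$. Scaling by $p^j$ gives $\rho_p(m)\gg p^{-2j}$.

If $p\mid D$, use the solution $c_0$, for which $p^{2j}\mid m_D$. If $p\nmid D$, we can take $j\le v_p(L)$. Indeed, use $c_0$ when $c_0\notin L\mathcal O_p$, and use $L\operatorname{diag}(1,m/L^2)$ otherwise.

Thus $\prod_p\rho_p(m)\gg1/m_D$. By (11) and Lemma 3,
$$\sum_{|c|^2=m}\omega(c)\gg r(m)\gg m^{5/6}.$$
By Lemma 5, the left side of (15) is $O(\tau(m^2))=O(m^{1/3})$. This proves (15), and hence Theorem D. ∎
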